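# Short proofs of completeness criteria for logic programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of Drabent's sufficient conditions for semi-completeness of definite programs and for completeness of pruned SLD-trees. The proofs examine a single resolution step. They need no lifting of derivations, termination theorems or multiset ordering. They also show that, for acceptable programs, the restriction to the Prolog selection rule is unnecessary.

## 1. Introduction

This paper aims to simplify the justification of the completeness method of Drabent [2016]. In that method one checks that each specified atom is the head of a ground clause instance whose body atoms are specified too. The main result says that a terminating computation then yields all the required answers. Its basic form concerns semi-completeness. Its general form covers pruned SLD-trees, and allows termination to be replaced by conditions on the program.

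We prove both forms (Theorems 3.2 and 4.2). The original proof constructs a ground derivation together with its lift, shows that they are finite, and compares their answers by the lifting theorem. For recurrent and acceptable programs, finiteness is imported from termination theory.

Two changes make this machinery unnecessary. First, we keep the required answer as the head of an instance of a resultant, so there are no derivations to compare. Second, we give each specified atom an integer weight that decreases whichever clauses the pruning retains. The theorem then follows by choosing a query of least weight.

**Preliminaries.** Programs are definite and may be infinite. The alphabet is arbitrary, subject to having a constant. We write $\mathcal{HB}$ for the Herbrand base, $ground(P)$ for the set of ground instances of clauses of $P$, and $\mathcal M_P$ for the least Herbrand model of $P$. A query is a finite sequence of atoms. Bold letters also denote such sequences, possibly empty.

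We treat ordinary and pruned trees together. Each node of a *tree* carries a query. At a node with a nonempty query $\mathbf L,A,\mathbf R$, an atom $A$ and a program are selected. The node has one child for each clause of that program whose renamed variant $H\gets\mathbf B$ has a head unifiable with $A$. The child carries $(\mathbf L,\mathbf B,\mathbf R)\theta$, where $\theta$ is an mgu of $A$ and $H$. In an *SLD-tree* for $P$, the selected program is always $P$.

Variants are standardized apart as in [Apt 1997]: they share no variables with the root, or with the variants and mgu's used earlier on the branch.

**Organization of the paper.** Section 2 gives the basic notions and the one property of resolution that we need. Section 3 treats completeness of programs, and Section 4 that of pruned trees. Related work, remarks and conclusions follow.

## 2. Completeness and resultants

A **specification** is a set $S\subseteq\mathcal{HB}$. For a ground query $G$, the notation $S\models G$ means that all atoms of $G$ are in $S$.

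Let a tree have root $Q$. If a node carries $Q'$ and is reached by the mgu's $\theta_1,\ldots,\theta_k$, its **resultant** is the expression
$$Q\theta_1\cdots\theta_k\gets Q'.$$
When $Q'$ is empty, $Q\theta_1\cdots\theta_k$ is an **answer** of the tree. By standardization apart, a clause variant used at a node shares no variable with the resultant of that node.

**Definition 2.1.** A program $P$ is **complete for** $Q$ w.r.t. $S$ if $P\models G$ for every ground instance $G$ of $Q$ such that $S\models G$. A tree with root $Q$ is **complete** w.r.t. $S$ if every such $G$ is an instance of one of its answers.

The following one-step property is standard. We prove it to keep the paper self-contained.

**Lemma 2.2.** *Let $G_0\gets\mathbf L,A,\mathbf R$ be an instance of the resultant of a node $N$, with $A$ in the selected position. Let $A\gets\mathbf B$ be an instance of a clause $C$ of the program selected at $N$. Then $G_0\gets\mathbf L,\mathbf B,\mathbf R$ is an instance of the resultant of a child of $N$.*

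*Proof.* Let the resultant of $N$ be $G'\gets\mathbf L',A',\mathbf R'$. The atom $A'$ and the head of $C$ have the common instance $A$, so $N$ has a child for $C$. Let $H'\gets\mathbf B'$ and $\theta$ be the variant and the mgu used for it.

The resultant and the variant have no common variable. Hence a single substitution $\sigma$ maps them to $G_0\gets\mathbf L,A,\mathbf R$ and $A\gets\mathbf B$, respectively. Since $A'\sigma=H'\sigma$, we have $\sigma=\theta\gamma$ for some $\gamma$. This $\gamma$ maps the child's resultant $(G'\gets\mathbf L',\mathbf B',\mathbf R')\theta$ to $G_0\gets\mathbf L,\mathbf B,\mathbf R$. ∎

## 3. Proving completeness

We first consider terminating computations, and then programs equipped with level mappings.

### 3.1 Semi-completeness

**Definition 3.1.** A ground atom $A$ is **covered** by $P$ w.r.t. $S$ if there is a clause $A\gets\mathbf B$ in $ground(P)$ with $S\models\mathbf B$. We call it a *covering clause*. The specification $S$ is covered by $P$ if all its atoms are covered by $P$ w.r.t. $S$.

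The program $P$ is **semi-complete** w.r.t. $S$ if it is complete w.r.t. $S$ for each query that has a finite SLD-tree.

**Theorem 3.2 (Semi-completeness).** *Let $S$ be covered by $P$. If $Q$ has an SLD-tree for $P$ with no infinite branch, then $P$ is complete for $Q$ w.r.t. $S$. In particular, $P$ is semi-complete w.r.t. $S$.*

*Proof.* Call a node *bad* if its query has a ground instance $G$ with $S\models G$ and $P\not\models G$. Such a $G$ is nonempty. Write it as $\mathbf L,A,\mathbf R$, with $A$ in the selected position, and take a covering clause $A\gets\mathbf B$.

The query $\mathbf L,\mathbf B,\mathbf R$ is true in $S$. It is not a consequence of $P$, since otherwise $G$ would be one. By Lemma 2.2, ignoring the heads of the resultants, every bad node has a bad child. There is no infinite branch, so the root is not bad. ∎

### 3.2 Recurrent and acceptable programs

**Definition 3.3.** A **level mapping** is a function $|\ |\colon\mathcal{HB}\to\mathbb N$. A program $P$ is **acceptable** w.r.t. a specification $S'$ and $|\ |$ if $\mathcal M_P\subseteq S'$ and, for each $H\gets B_1,\ldots,B_m$ in $ground(P)$ and each $j\le m$,
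$$B_1,\ldots,B_{j-1}\in S'\quad\text{implies}\quad |B_j|<|H|.$$

A ground clause is **decreasing** if each of its body atoms has a lower level than its head. A program is **recurrent** if, under some level mapping, all ground instances of its clauses are decreasing. This is acceptability with $S'=\mathcal{HB}$.

**Lemma 3.4.** *Let $P$ be acceptable w.r.t. $S'$ and $|\ |$, and let $S$ be covered by $P$. Then $S\subseteq\mathcal M_P$, and every covering clause (w.r.t. $S$) is decreasing.*

*Proof.* Suppose $S\setminus\mathcal M_P$ is nonempty. Take an element $A$ of least level, and a covering clause $A\gets B_1,\ldots,B_m$. As $\mathcal M_P$ is a model of $P$, some $B_j$ is outside $\mathcal M_P$. For the first such $j$ we have $B_1,\ldots,B_{j-1}\in\mathcal M_P\subseteq S'$. So $|B_j|<|A|$, contrary to the choice of $A$.

Thus $S\subseteq\mathcal M_P\subseteq S'$. The body of any covering clause therefore lies in $S'$, and acceptability makes the clause decreasing. ∎

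## 4. Pruning

In a pruned tree, a consequence of the program need not be an instance of any answer. So we now make use of the heads of the resultants.

### 4.1 Pruned trees

Fix programs $\Pi_1,\ldots,\Pi_n\subseteq P$ and specifications $S_1,\ldots,S_n$, where $n>0$. Put $S=S_1\cup\cdots\cup S_n$. Neither family has to be disjoint.

**Definition 4.1.** A **csSLD-tree** is a tree in which each selected program is one of $\emptyset,\Pi_1,\ldots,\Pi_n$. It is **compatible** with $\Pi_1,\ldots,\Pi_n,S_1,\ldots,S_n$ if at each nonempty node some $\Pi_i$ is selected, together with an atom whose ground instances in $S$ all belong to $S_i$.

### 4.2 Completeness of pruned trees

**Theorem 4.2.** *Assume that, for each $i$, every atom of $S_i$ is covered by $\Pi_i$ w.r.t. $S$. Let $T$ be a compatible csSLD-tree. Then $T$ is complete w.r.t. $S$ in each of the following cases:*

- *(a) $T$ has no infinite branch;*
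- *(b) $P$ is recurrent;*
- *(c) $P$ is acceptable w.r.t. some specification and level mapping;*
- *(d) there is a mapping $|\ |\colon S\to\mathbb N$ under which, for each $i$, every atom of $S_i$ has a decreasing covering clause in $ground(\Pi_i)$.*

Cases (a)–(c) give the theorem of [Drabent 2016, Sect. 6.2], including the stronger version in the appendix of that paper. There, case (c) also requires $T$ to use the Prolog selection rule. Case (d) is the proposition on recurrently covered atoms from the same section.

*Proof.* For each $i$ and each $A\in S_i$, fix a covering clause $A\gets\mathbf B_i(A)$ in $ground(\Pi_i)$. In case (d), choose these clauses to be decreasing. In cases (b) and (c) they are decreasing by Lemma 3.4. So in cases (b)–(d), recursion on $|A|$ defines an integer *weight* for each $A\in S$:
$$
w(A)=1+\sum_{i\,:\,A\in S_i} w\bigl(\mathbf B_i(A)\bigr), \tag{1}
$$
where the weight of a query is the sum of the weights of its atoms.

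Let $G_0$ be a ground instance of the root query with $S\models G_0$. Call a pair $(N,G)$ a *witness* if $G$ is a ground query, $S\models G$, and $G_0\gets G$ is an instance of the resultant of the node $N$. The root with $G_0$ is a witness. In case (a), take a witness $(N,G)$ such that no child of $N$ occurs in a witness. One exists because there is no infinite branch. In the other cases, take a witness with least $w(G)$.

Suppose that $G$ is nonempty. Write it as $\mathbf L,A,\mathbf R$, with $A$ in the selected position, and let $\Pi_i$ be selected at $N$. Compatibility gives $A\in S_i$. By Lemma 2.2, some child of $N$ forms a witness with the query $\mathbf L,\mathbf B_i(A),\mathbf R$. In cases (b)–(d) this query weighs less than $G$, by (1). In every case this contradicts the choice of $(N,G)$.

Hence $G$ is empty. So is the query of $N$, and $G_0$ is an instance of the answer at $N$. ∎

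The next example shows that case (c) goes beyond the original conditions (a)–(c).

**Example 4.3.** Let $P$ be
$$p(X,X).\qquad p(X,Z)\gets e(X,Y),\,p(Y,Z).\qquad e(a,b).$$
It is not recurrent, because of the instance $p(a,a)\gets e(a,a),p(a,a)$. It is acceptable: let $S'$ consist of $e(a,b)$ and all ground $p$-atoms, and put $|e(t,u)|=0$, $|p(a,u)|=2$, and $|p(t,u)|=1$ for $t\ne a$. Take
$$\Pi_1=\{p(X,X)\},\quad S_1=\{p(a,a),p(b,b)\},\qquad \Pi_2=P,\quad S_2=S_1\cup\{p(a,b),e(a,b)\}.$$
Each atom of $S_i$ is covered by $\Pi_i$ w.r.t. $S=S_2$.

Always select the rightmost atom, with $\Pi_1$ if it has the form $p(t,t)$ and with $\Pi_2$ otherwise. The resulting trees are compatible, so they are complete by case (c). They do not use the Prolog selection rule, and the tree for $p(a,b)$ has an infinite branch, obtained by repeating the recursive clause.

## 5. Related work

**Completeness criteria.** Apart from the strengthening of case (c), Theorems 3.2 and 4.2 are due to Drabent [2015; 2016]. They build on Shapiro's [1983] notion of a covered atom, and on the criteria of Deransart and Małuszyński [1993] and Drabent and Miłkowska [2005]. Later work gives related criteria for the cut [Drabent 2017] and for negation [Drabent 2025].

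The closest proof is that of [Drabent 2016, Appendix B], from which we keep the idea of replacing the selected atom by the body of a covering clause. The arguments otherwise compare as follows.

| Task | Drabent [2016] | This paper |
|---|---|---|
| Finding a child | Lifting theorem [Doets 1994, Th. 5.37] | Lemma 2.2, from the definition of an mgu |
| Recovering the answer | Lifting theorem for a whole derivation | Immediate from the definition of a witness |
| Cases (b), (c) | Two termination results [Apt 1997, Cor. 6.10, 6.25] | Lemma 3.4 and equation (1) |
| Case (d) | A separate proof with the multiset ordering | Equation (1) again |
| Semi-completeness | Deduced from the result on pruned trees | Proved directly, with no reference to computed answers |

**Proof techniques.** The ingredients have known sources. Resultants come from Lloyd and Shepherdson [1991], and Lemma 2.2 is a one-step form of the lifting lemma; compare [Apt 1997, Ch. 3]. Passing a true query from a node to a child recalls Clark's [1978] soundness proof for negation as failure.

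The inclusion $S\subseteq\mathcal M_P$ in Lemma 3.4 is a form of the known uniqueness of supported models of acceptable programs [Apt and Pedreschi 1993]. It also follows from [Drabent 2016, Sect. 5], by way of termination. Drabent [2015] observes that covering clauses are decreasing under the additional assumption $S\subseteq S'$. By Lemma 3.4, that assumption always holds when $S$ is covered.

The weight adapts Stärk's [1990] proof of completeness of SLD-resolution, which counts the nodes of implication trees. One implication tree per atom does not suffice here, as pruning may remove the clauses it uses. This is why (1) sums over all the programs that may be selected.

## 6. Remarks

**A common level mapping.** It is not enough for each $\Pi_i$ to be recurrent separately. Take $\Pi_1=\{p.\ \ q\gets p.\}$, $\Pi_2=\{q.\ \ p\gets q.\}$ and $S_1=S_2=\{p,q\}$. Both programs are recurrent and cover $\{p,q\}$. Selecting $\Pi_2$ for $p$ and $\Pi_1$ for $q$ gives a compatible tree $p,q,p,\ldots$ with no answer.

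**Depth of answers.** In cases (b)–(d), the step in the proof of Theorem 4.2 applies to every witness with a nonempty query, and lowers its weight by at least 1. Hence $G_0$ is an instance of an answer at depth at most $w(G_0)$. This bound is the same for all compatible trees.

## 7. Conclusions

Drabent's criteria for semi-completeness and for completeness of pruned trees follow from one property of a resolution step and, where level mappings are involved, from induction on the natural numbers. A single argument handles the four conditions on pruned trees, and it does not depend on the selection rule.
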